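\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\mP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{g_{\min}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{The minimal genus of coverings of product type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neftin and Zieve proved that an indecomposable covering of curves with monodromy group $G\le S_\ell\wr S_t$ of product type has genus greater than $c_t\ell^{t-1}-d_t\ell^{t-2}$, with listed exceptions of genus at most $1$. We find the optimal constant $c_t$ for every $t\ge2$. It is $1/6$, $1/4$, $1/3$ or $1/2-1/t$, according to the arithmetic of $t$, and $d_t$ can be taken independent of $t$. We also find the exact least non-exceptional genus for each $t$ and all large $\ell$, and its asymptotic value for each $\ell\ge5$ as $t\to\infty$.
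\end{abstract}
\maketitle

\section{Introduction}
\subsubsection*{Background}
A covering $f:X\to X_0$ of smooth projective complex curves is indecomposable precisely when its monodromy group $G$ is primitive. Since the work of Guralnick and Thompson \cite{GT}, the genus $g_X$ has been studied separately for each Aschbacher--O'Nan--Scott class of primitive groups. We say that $f$ is of \emph{type $(\ell,t)$} if $G$ is a primitive subgroup of $S_\ell\wr S_t$ in its product action of degree $\ell^t$, with socle $L^t$ for a transitive, nonregular, nonabelian simple group $L\le S_\ell$. In particular $\ell\ge5$.

Guralnick and Neubauer \cite[Corollary 8.7]{GN} proved that $g_X>\ell^{t-1}/2500$ if $t>8$. Neftin and Zieve \cite[Theorem 1.2]{NZ2} proved that for each $t\ge2$ there are constants $c_t,d_t>0$ such that
\begin{equation}\label{eq:NZ}
g_X>c_t\ell^{t-1}-d_t\ell^{t-2},
\end{equation}
unless $t=2$ and the ramification of $f$ is listed in \cite[Table 3.1]{NZ2}, in which case $g_X\le1$. This is one of the main steps in their classification of monodromy groups of bounded genus \cite{NZ1}. The constant $c_t$ obtained there for $t\ge3$ is at most $1/(3t)$, while $c_2$ and the $d_t$ are not specified.

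\subsubsection*{Main results}
Let $\gm(\ell,t)$ be the least genus of a covering of type $(\ell,t)$. It depends on whether $t$ or $t/2$ is the norm of an Eisenstein or Gaussian integer. Put
\[
\cE=\{a^2+ab+b^2:a,b\in\Z\},\qquad \cG=\{a^2+b^2:a,b\in\Z\}.
\]
We assign to $(\ell,t)$ the \emph{first} row of Table~\ref{tab:c} whose condition holds. This defines numbers $c=c(\ell,t)$ and $c^*=c^*(\ell,t)$.

\begin{table}[ht]
\caption{Here $\eps=0$ if $\ell\equiv1\pmod 3$ and $\eps=1$ otherwise; $\eta=1$ if $3\mid t$ and $\eta=0$ otherwise. We put $k_t=6$ if $3\mid t$; $k_t=4$ if $3\nmid t$ and $t\in2\Z\cup\cG$; and $k_t=2$ otherwise.}\label{tab:c}
\renewcommand{\arraystretch}{1.4}
$\begin{array}{|c|l|c|c|}\hline
\text{Row}&\text{Condition}&c&c^*\\\hline
1&t\in\cE&\frac16&\frac16-\frac{\eps\eta}{6\ell}\\
2&t\in\cG,\ \ell\not\equiv2\pmod4&\frac14&\frac14\\
3&t/2\in\cE&\frac13&\frac13-\frac{\eps(1+\eta)}{6\ell}\\
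4&\text{otherwise}&\frac12-\frac1t&\frac{\ell}{4k_t}\bigl(1-(1-\frac2\ell)^{k_t}\bigr)\\\hline
\end{array}$
\end{table}

\begin{thm}\label{thm:main}
For all $t\ge3$ and $\ell\ge100$,
\[
c\,\ell^{t-1}-6\ell^{t-2}<\gm(\ell,t)-1\le c\,\ell^{t-1}.
\]
Moreover, if $\ell$ is sufficiently large in terms of $t$, then all coverings of type $(\ell,t)$ and minimal genus have the same ramification type, which is given in Proposition~\ref{prop:exact}.
\end{thm}

The last assertion determines $\gm(\ell,t)$ exactly. For example, for large $\ell$ one has $6\gm(\ell,3)=\ell^2-5\ell+4$ if $\ell\equiv1\pmod3$. Otherwise $6\gm(\ell,3)-\ell^2+6\ell$ is $6,2,9,5$ according as $\ell\equiv0,2,3,5\pmod6$.

For $t=2$ we determine the gap above genus $1$.

\begin{thm}\label{thm:two}
Let $\ell\ge100$. Every covering of type $(\ell,2)$ satisfies $g_X\le1$ or $g_X\ge\lfloor\ell/4\rfloor-2$, and some covering of this type has genus $\lfloor\ell/4\rfloor-2$.
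\end{thm}

Hence the largest possible constant $c_t$ in \eqref{eq:NZ} is given, for every $t\ge2$, by Table~\ref{tab:c} with the condition on $\ell$ omitted. For $t=2,3,\dots,11$ it is
\[
\tfrac14,\ \tfrac16,\ \tfrac16,\ \tfrac14,\ \tfrac13,\ \tfrac16,\ \tfrac14,\ \tfrac16,\ \tfrac14,\ \tfrac9{22}.
\]
With this constant one can take $d_t=50$ for all $t\ge3$, since \eqref{eq:NZ} is then trivial for $\ell<100$. Our third result covers small $\ell$ as well, where Hurwitz groups enter.

\begin{thm}\label{thm:fixed}
For every fixed $\ell\ge5$, one has
$\gm(\ell,t)\sim\min\{c^*\ell^{t-1},\ \ell^t/84\}$ as $t\to\infty$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:fixed} give the asymptotic value of $\gm(\ell,t)$, $t\ge3$, however the degree $\ell^t$ tends to infinity. In particular, the optimal asymptotic constant in the Guralnick--Neubauer bound is $5/84$. We do not compute exact minima in small degrees, and for the list of coverings with $t=2$ and $g_X\le1$ we refer to \cite{NZ2}.

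\subsubsection*{About the proof}
We compare $f$ with the covering $W\to Y\to X_0$ of degree $t\ell$ given by the imprimitive action of $G$. If $g_X$ is small, an averaging argument (Section~\ref{sec:almost}) shows that $Y\to X_0$ is a covering of Euclidean orbifolds, and that $W\to Y$ is nearly one. The failure is measured by a rational number $\delta>0$, the \emph{defect}. For $t\ge3$ and compact orbifolds, $2g_X$ is about $\delta\ell^{t-1}$. A defect less than $1$ requires rotations of order $3$ or $4$, and these force $t$ or $t/2$ to be a norm (Section~\ref{sec:types}). The lower bounds are proved in Sections \ref{sec:three}--\ref{sec:fixed}, and the extremal coverings are constructed in Section~\ref{sec:real}.

The principle that small genus forces almost Galois ramification is from \cite[\S4]{NZ2}, where it is attributed to Do and Zieve. Our version is explicit and uniform in $t$. The covering $W\to Y$ takes the place of the reduced tuples of \cite[\S9]{NZ2}, and the ramification types in Table~\ref{tab:h} already occur in \cite{NZ1,NZ2}; see also \cite{GS}. The use of fixed point ratios and the gap $1/42$ goes back to \cite{GT}. Orbifolds are used in a related way for fiber products by Pakovich \cite{Pa}.

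\section{Preliminaries and notation}
\subsection{Setup}
Let $f$ be of type $(\ell,t)$ with $t\ge2$. Write $G\le S_\Delta\wr S_I$ with $|\Delta|=\ell$ and $|I|=t$, and put
\[
\Omega=\Delta^I,\quad\Lambda=I\times\Delta,\quad n=\ell^t,\quad N=t\ell,\quad q=1-\frac2\ell,\quad\gamma=\frac{2g_X-2}{\ell^{t-1}}.
\]
The transitive actions of $G$ on $\Lambda$ and $I$ give coverings
\[
W\xrightarrow{\ h\ }Y\xrightarrow{\ p\ }X_0,\qquad\deg h=\ell,\quad\deg p=t.
\]
The group $\Mon(h)$ is primitive by \cite[Lemma 2.8]{NZ2}, and it contains $L$, so it is nonsolvable. We multiply permutations from left to right and write $(r,s)$ for a greatest common divisor. The index $\ind$ of a permutation is its degree minus its number of cycles.

Let $x_P\in G$ be a branch cycle over $P\in X_0$. The points $Q\in p^{-1}(P)$ correspond to the cycles of $x_P$ on $I$. If this cycle has length $k_Q$ and contains $i$, then $x_P^{k_Q}$ induces on $\{i\}\times\Delta$ a branch cycle $y_Q$ of $h$. The cycle lengths of $y_Q$ are the \emph{entries over $Q$}. An entry $r$ gives a cycle of $x_P$ of length $k_Qr$ on $\Lambda$. The numbers $k_Q$ and the entries determine the conjugacy class of $x_P$ in $S_\Delta\wr S_I$. The multiset of these classes, over the branch points, is the \emph{ramification type} of $f$.

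A fixed tuple in $\Omega$ is determined by one coordinate in each cycle on $I$. Hence
\begin{equation}\label{eq:fix}
\fix_\Omega(x_P^j)=\prod_{Q\in p^{-1}(P)}\fix\bigl(y_Q^{j/(j,k_Q)}\bigr)^{(j,k_Q)}.
\end{equation}
Let $\phi(x)$ and $\psi(x)$ be the proportions of points of $\Omega$ and $\Lambda$ fixed by $x\in G$. Suppose $x$ fixes exactly $s$ elements of $I$, and proportions $\theta_1,\dots,\theta_s$ of the corresponding copies of $\Delta$. Then, for the same reason,
\begin{equation}\label{eq:phi}
\phi(x)\le\ell^{-\lceil(t-s)/2\rceil}\theta_1\cdots\theta_s,\qquad\psi(x)=(\theta_1+\dots+\theta_s)/t.
\end{equation}
Thus $\phi(x)\le1/\ell$ if $x\notin S_\Delta^I$. For every $x\ne1$ we have $\phi(x)\le q$, so $\ind_\Omega(x)\ge n(1-\phi(x))/2\ge\ell^{t-1}$. As $G$ is nonabelian, Riemann--Hurwitz now gives $\gamma\ge1$ if $g_{X_0}\ge1$. This suffices for all our lower bounds, so from now on $X_0=\mP^1$.

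The next lemma is a version of \cite[Lemma 9.1]{NZ1}.
\begin{lem}\label{lem:dec}
If $g_W=0$, then none of the following holds for distinct $Q,Q',Q''\in Y$:
\begin{enumerate}
\item[(a)] some prime $r$ divides all entries over $Q$ and $Q'$;
\item[(b)] exactly two entries over $Q,Q'$ are odd, and some prime $r$ divides all entries over $Q''$;
\item[(c)] exactly two entries over $Q,Q'$ are prime to $3$, and all entries over $Q''$ are even.
\end{enumerate}
\end{lem}
\begin{proof}
Take the Galois covering $\mP^1\to Y$ with indices $(r,r)$, $(2,2,r)$ or $(3,3,2)$ at these points. Its group is cyclic, noncyclic dihedral, or $A_4$. By Abhyankar's lemma, a component of its pullback to $W$ is unramified in (a), and has at most two branch points, hence cyclic group, in (b) and (c). So the pullback is reducible, and the Galois covering shares a nontrivial subcovering with $h$. As $h$ is indecomposable, $\Mon(h)$ is solvable, a contradiction.
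\end{proof}

\subsection{Signatures and Riemann--Hurwitz}\label{sec:sig}
A \emph{signature} $e$ assigns to each $P\in\mP^1$ a value $e_P\in\{1,2,\dots,\infty\}$, almost always $1$. Put $\kappa=-2+\sum_P(1-1/e_P)$. The signatures with $\kappa=0$ are called \emph{Euclidean}. They are
\[
(2,3,6),\quad(2,4,4),\quad(3,3,3),\quad(2,2,2,2),\quad(2,2,\infty),\quad(\infty,\infty).
\]
We also call the trivial signature on a curve of genus $1$ Euclidean. If $\kappa>0$ then $\kappa\ge1/24$, except for $(2,3,7)$, where $\kappa=1/42$. If $-1/12<\kappa<0$ then $e$ has the form $(a,b)$ or $(2,2,a)$, except for $(2,3,5)$, where $\kappa=-1/30$.

Write $\av u$ for the mean of a periodic function $u$ on $\Z$, and $\one_r$ for the indicator function of $r\Z$. Put $\phi_P(j)=\phi(x_P^j)$ and $\psi_P(j)=\psi(x_P^j)$. Given $e$, define
\begin{align*}
A&=\sum_{e_P<\infty}\av{\one_{e_P}(1-\phi_P)},&B&=\sum_{e_P<\infty}\av{(1-\one_{e_P})\phi_P},&C&=\sum_{e_P=\infty}\av{\phi_P},\\
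\frac\delta N&=\sum_{e_P<\infty}\av{\one_{e_P}(1-\psi_P)},&\frac\beta N&=\sum_{e_P<\infty}\av{(1-\one_{e_P})\psi_P},&\frac\nu N&=\sum_{e_P=\infty}\av{\psi_P}.
\end{align*}
Since $x_P$ has $n\av{\phi_P}$ cycles on $\Omega$ and $N\av{\psi_P}$ cycles on $\Lambda$, the Riemann--Hurwitz formulas read
\begin{equation}\label{eq:RH}
\gamma/\ell=\kappa+A-B-C,\qquad2g_W-2=N\kappa+\delta-\beta-\nu.
\end{equation}
For finite $e_P$ put $z_P=x_P^{e_P}$. Then $nA=\sum\ind_\Omega(z_P)/e_P$ and $\delta=\sum\ind_\Lambda(z_P)/e_P$.

Call $e$ \emph{admissible} if it is Euclidean and every $z_P$ lies in $S_\Delta^I$. A Euclidean signature with $A<1/15$ is admissible, because $z_P\notin S_\Delta^I$ would contribute at least $\frac1{12}(1-1/\ell)$ to $A$.

Let $e$ be admissible. Then $m_Q=e_{p(Q)}/k_Q$ defines a Euclidean signature $m$ on $Y$, and $p$ is a covering of orbifolds. It corresponds to a subgroup $\Gamma_1$ of index $t$ in the orbifold fundamental group $\Gamma$ of $e$, which is solvable. An entry $r$ over a point with $m_Q<\infty$ contributes
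\begin{equation}\label{eq:entry}
\delta_r=\frac{r-(r,m_Q)}{m_Q}\ \text{ to }\delta,\qquad\beta_r=1-\frac{(r,m_Q)}{m_Q}\ \text{ to }\beta,
\end{equation}
and $\nu$ counts the entries over the points with $m_Q=\infty$. So these three numbers depend only on $h$ and $m$. We call $\delta=\delta(h)=\sum\ind(y_Q^{m_Q})/m_Q$ the \emph{defect} of $h$. By \eqref{eq:RH},
\begin{equation}\label{eq:GB}
\delta=2g_W-2+\beta+\nu.
\end{equation}
If $m_Q\nmid r$ then $(r,m_Q)\le m_Q/2$, and so
\begin{equation}\label{eq:short}
r\le m_Q(\delta_r+\beta_r).
\end{equation}

\begin{lem}\label{lem:A}
If $e$ is admissible and all its finite values are at most $k$, then
\[
\ell A\ge\frac\ell{2k}\bigl(1-q^{k\delta}\bigr)\ge\delta-\frac{k\delta^2}\ell.
\]
\end{lem}
\begin{proof}
Let $z\in S_\Delta^I$ and $d=\ind_\Lambda(z)$. The number $s(j)$ of points of $\Lambda$ moved by $z^j$ lies in $[0,2d]$ and has mean $d$. Since $1-s/\ell\le q^{s/2}$ for $s=0$ and for $s\ge2$, multiplying over the coordinates gives $\phi(z^j)\le q^{s(j)/2}$. By convexity, $\ind_\Omega(z)/n\ge(1-q^d)/2$. The first inequality follows, as $(1-q^{ex})/e$ is decreasing in $e$ and subadditive in $x$. The second follows from $q^x\le\exp(-2x/\ell)\le1-2x/\ell+2x^2/\ell^2$.
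\end{proof}

\section{The extremal ramification types}\label{sec:types}
The first lemma applies to any indecomposable covering $h$ with nonsolvable monodromy, and any Euclidean signature $m$ on its target.

\begin{lem}\label{lem:defect}
The defect is a positive multiple of $1/3$, $1/2$ or $2/3$ if $m$ is $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$, respectively. Otherwise it is a positive integer. If it equals $1/3$, $1/2$ or $2/3$ in these respective cases, then the ramification of $h$ is given by Table~\ref{tab:h}.
\end{lem}

\begin{table}[ht]
\caption{Here $h$ has three branch points. We list the entries different from $m_Q$ over each of them.}\label{tab:h}
\small
$\begin{array}{|c|l||c|l||c|l|}\hline
\ell\bmod6&m=(2,3,6)&\ell\bmod4&m=(2,4,4)&\ell\bmod3&m=(3,3,3)\\\hline
0&[1,1],[1,2],\emptyset&0&[1,1],[1,3],\emptyset&0&\emptyset,[1,2],[1,2]\\
1&[1],[1],[3,4]&1&[1],[1],[2,3]&1&[2,2],[1],[1]\\
2&[1,1],[2],[2]&2&\text{none}&2&[1,1],[2],[2]\\
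3&[1],[1,2],[3]&3&[1],[3],[1,2]&&\\
4&[1,1],[1],[4]&&&&\\
5&[1],[2],[2,3]&&&&\\\hline
\end{array}$
\end{table}

\begin{proof}
If $\delta=0$, then $\Mon(h)$ is a quotient of the solvable orbifold group of $m$. So $\delta>0$. The divisibility assertions follow from \eqref{eq:entry}, and from \eqref{eq:GB} for $(3,3,3)$. Write $Q_j$ for the point with $m_Q=j$ when it is unique.

Let $m=(2,3,6)$ and $\delta=1/3$. Exactly one entry does not divide $m_Q$, namely a $2$ over $Q_3$ or a $4$ over $Q_6$. By \eqref{eq:GB}, $g_W=0$ and the other nonzero $\beta_r$ have sum $5/3$. They are therefore $\frac12,\frac12,\frac23$ or $\frac56,\frac56$. In both cases, Lemma~\ref{lem:dec}(b) gives an entry over $Q_3$ prime to $3$. In the first case, Lemma~\ref{lem:dec}(c) also gives an odd entry over $Q_2$, which leaves the six listed types.

In the second case the type is $\emptyset,[2],[1,1]$. Place $Q_2,Q_3,Q_6$ at $y=0,1,\infty$, and the points of $W$ with entries $1,1,2$ at $z=1,-1,\infty$. Comparing divisors, the pullback of $\omega=(dy)^6/(y^3(y-1)^4)$ is a multiple of $(dz)^6/(z^2-1)^5$. Hence the local coordinate $(\int_1^y\omega^{1/6})^3$ at $Q_3$ pulls back to a multiple of $(\int_\infty^z(z^2-1)^{-5/6}dz)^3$, which is a power series in $z^{-2}$. So $h$ is an even function, contradicting indecomposability.

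Let $m=(2,4,4)$ and $\delta=1/2$. The same reasoning gives $g_W=0$, one entry $3$ and one entry $1$ over the points with $m_Q=4$, and two entries with $\beta_r=1/2$. For odd $\ell$, parity leaves the two listed types. For even $\ell$, the entries $1$ and $3$ lie over the same point, so Lemma~\ref{lem:dec}(a) forces two odd entries over $Q_2$.

Let $m=(3,3,3)$ and $\delta=2/3$. Then $g_W=0$, and the entries other than $m_Q$ are $1,1,2,2$. They do not all lie over one point, by Lemma~\ref{lem:dec}(a), and their sum over each of the three points is $\ell$ modulo $3$. This leaves the listed types.
\end{proof}

\begin{prop}\label{prop:F}
Let $t\ge3$ and let $e$ be admissible. Then $\delta\ge2c$ in rows 1--3 of Table~\ref{tab:c}, and $\delta\ge1$ in row 4. If $\delta=2c$, then $\ell A=2c^*$, and the ramification type of $f$ depends only on $\ell$ and $t$.
\end{prop}
We denote this ramification type by $\mathsf F(\ell,t)$. It is described in the proof.

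\begin{proof}
Suppose $m$ is $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. Then $\Gamma$ acts on $\mathbb C$ as $R\rtimes U$, where $U\le R^\times$, and $R=\Z[i]$ in the second case and $R=\Z[\zeta]$, $\zeta=\exp(2\pi i/3)$, in the others. The translations in $\Gamma_1$ are stable under its rotations, so they form an ideal $\alpha R$. Thus $t=|\alpha|^2$, except that $t=2|\alpha|^2$ when $e=(2,3,6)$ and $m=(3,3,3)$. The lower bounds on $\delta$ now follow from Lemma~\ref{lem:defect}.

Let $\delta=2c$. In rows 1, 2, 3, the signature $m$ is respectively $(2,3,6)$, $(2,4,4)$, $(3,3,3)$, and $h$ is as in Table~\ref{tab:h}. It remains to find the images under $p$ of its three branch points. Put $\lambda=1-\zeta$. For $e=(2,3,6)$, let $P_j$ be the point with $e_P=j$. Its preimage in $\mathbb C$ is $R$, $\lambda^{-1}R\setminus R$ or $\frac12R\setminus R$ for $j=6,3,2$.

In row 1 we may take $\Gamma_1=\alpha R\rtimes R^\times$, so that $Q_6,Q_3,Q_2$ are the images of $0,\alpha/\lambda,\alpha/2$. Hence $p(Q_6)=P_6$, and for $j=2,3$ the point $p(Q_j)$ is $P_6$ if $j\mid t$ and $P_j$ otherwise.

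In row 2 the three points are likewise the images of $0,\alpha/(1+i),\alpha/2$. If $t$ is odd, they have distinct images under $p$. If $t\equiv2\pmod4$, the first two lie over one point with $e_P=4$ and the third over the other. If $4\mid t$, all three have the same image. Interchanging the first two does not affect the ramification type of $f$.

In row 3 we have $e=(2,3,6)$, and the three points are the classes modulo $\alpha R$ in $z_0+\alpha\lambda^{-1}R$ for some $z_0\in\lambda^{-1}R$. If $3\nmid t$, one lies over $P_6$ and two over $P_3$. If $3\mid t$, all have the same image. Let $Q_0$ be the point listed first in Table~\ref{tab:h}. We claim that $p(Q_0)=P_3$, which determines the ramification type.

If not, the half-turn about a lift of $Q_0$ lies in $\Gamma$ and normalizes $\Gamma_1$. So $p$ factors through a double covering $Y\to Y'$, which is ramified at $Q_0$ and at a point with $m_Q=1$, and identifies the other two branch points of $h$. The stabilizer of the corresponding two-element block of $I$ contains $L^t$, so it is transitive on $\Delta^2$. This gives a connected covering of $Y'\cong\mP^1$ of degree $\ell^2$ with three branch points. By \eqref{eq:fix}, the numbers of points above them are
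\[
\tfrac12\ell(\ell+1),\qquad\tfrac12\Bigl(\sum_{r,r'}(r,r')+\#\{r\text{ odd}\}\Bigr),\qquad\sum_{s,s'}(s,s'),
\]
where $r,r'$ run over the entries over $Q_0$, and $s,s'$ over those of the other two points. For each of the three types in Table~\ref{tab:h} the sum is $\ell^2+4$. The genus would be $-1$, which proves the claim.

Finally, if each $z_P$ moves points in at most one copy of $\Delta$, then $\ell A=\delta$. The only other possibility above is that one $z_P$ acts as a transposition on each of two copies. Then $\ind_\Omega(z_P)/n=2(\ell-1)/\ell^2$, so $\ell A=\delta-2/(e_P\ell)$. This happens in row 1 when $\eps\eta=1$, with $e_P=6$, and in row 3 when $\eps=1$, with $e_P=6/(1+\eta)$. Thus $\ell A=2c^*$.
\end{proof}

Let $\mathsf I(\ell,t)$ be the ramification type obtained from $p(z)=z^t$ and $h(z)=z^{\ell-1}(z-1)$. The following proposition is proved in Section~\ref{sec:real}.

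\begin{prop}\label{prop:real}
Let $t\ge3$. For each of the following properties, there is a covering of type $(\ell,t)$ that has it:
\begin{enumerate}
\item ramification type $\mathsf F(\ell,t)$, if $\ell\ge13$ and $(\ell,t)$ is in rows 1--3;
\item ramification type $\mathsf I(\ell,t)$, if $\ell\ge13$;
\item an admissible signature with $\ell A=2c^*$, if $\ell\ge13$ and $(\ell,t)$ is in row 4;
\item $\gamma/\ell\le1/42$, if $\ell\ge5$ and $t$ is sufficiently large in terms of $\ell$.
\end{enumerate}
\end{prop}

\section{Almost Galois ramification}\label{sec:almost}
\begin{prop}\label{prop:almost}
Let $\ell\ge100$.
\begin{enumerate}
\item If $t\ge3$ and $\gamma\le1-2/t$, there is an admissible signature with $\delta<2$.
\item If $t=2$ and $\gamma\le1/2$, there is an admissible signature with $\delta+\beta\le10-4(g_W-g_Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step I:} \emph{Comparing the two actions.}
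Let $\chi_P(j)$ be $1$ if $x_P^j\notin S_\Delta^I$, and $0$ otherwise. Since $(1-1/\ell)\chi_P\le1-\phi_P$ and $\sum\av{1-\phi_P}=2+\gamma/\ell$, we have
\begin{equation}\label{eq:chi}
\sum_P\av{\chi_P}\le\frac{2\ell+1}{\ell-1}<2.04.
\end{equation}
For $t=2$ the left side is $g_Y+1$, so $g_Y\le1$. Put $\tau=9/(4\ell^2)$ if $t\ge3$ and $\tau=1/\ell$ if $t=2$. We claim that
\begin{equation}\label{eq:square}
\psi_P-\phi_P+\tau\chi_P\ge\psi_P(1-\psi_P)\ge0.
\end{equation}
Apply \eqref{eq:phi} to $x_P^j$. If $s\ge2$, then $\theta_1\cdots\theta_s\le(t\psi/s)^2$ and $t/s\le1+(t-s)/2\le2^{\lceil(t-s)/2\rceil}$, so $\phi\le\psi^2$. If $s=1$, then $t\ge3$ and $\phi\le3\psi/\ell\le\psi^2+\tau$. If $s=0$, then $\phi\le\tau$. This proves the claim. Subtracting the two Riemann--Hurwitz formulas gives
\[
D:=\sum_P\av{\psi_P-\phi_P+\tau\chi_P}=\frac\gamma\ell-\frac{2g_W-2}N+\tau\sum_P\av{\chi_P}.
\]
So $\ell D\le1.05-2g_W/t$ in case (1), and $\ell D\le5/2-(g_W-g_Y)$ in case (2).

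\textbf{Step II:} \emph{Choosing the signature.}
Let $r$ be the length of the cycle of $x_P$ through a uniformly random point of $\Lambda$. Then $\one_r(j)=1$ with probability $\psi_P(j)$, so $|\psi_P-\one_r|$ has expectation $2\psi_P(1-\psi_P)$. Hence some cycle length $e_P$ satisfies $\av{|\psi_P-\one_{e_P}|}\le2\av{\psi_P(1-\psi_P)}$. For this signature, \eqref{eq:square} and \eqref{eq:RH} give
\[
\delta+\beta\le2ND,\qquad|\kappa-(2g_W-2)/N|\le2D.
\]
In case (1) we get $-1/30<-2.77/\ell\le\kappa\le2.1/\ell<1/42$. In case (2) we get $-6/\ell\le\kappa\le(4+g_Y)/\ell$, and $e_P$ is even at the $2g_Y+2$ branch points of $p$. This excludes $(2,3,5)$ and $(2,3,7)$. Also $4/\ell<1/24$, and a signature with four even values and $\kappa>0$ has $\kappa\ge1/4$.

By \S\ref{sec:sig}, $e$ is therefore Euclidean or of the form $(a,b)$ or $(2,2,a)$. In the latter cases replace $a$ and $b$ by $\infty$. Now $e$ is Euclidean, and $\delta+\beta\le2ND$ still holds. In case (2), $e$ is admissible because its finite values at branch points of $p$ are even. This proves (2).

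\textbf{Step III:} \emph{Bounding the defect in case (1).}
We have $\delta\le2.1t$. By \eqref{eq:square},
\[
\ell A-\delta/t=\ell\sum_{e_P<\infty}\av{\one_{e_P}(\psi_P-\phi_P)}\le\ell D\le1.05.
\]
So $\ell A\le3.15$, and $e$ is admissible. If $\delta\ge5$, Lemma~\ref{lem:A} with $k=6$ would give $\ell A\ge\frac\ell{12}(1-q^{30})\ge3.5$. Hence $\delta<5$. The lemma also gives $\frac23\delta-0.06\,\delta^2\le1.05$. The left side is concave and exceeds $1.05$ at $\delta=2$ and $\delta=5$, so $\delta<2$.
\end{proof}

\section{Theorem \ref{thm:main}: the case $t\ge3$}\label{sec:three}
\begin{proof}[Proof of the inequalities in Theorem \ref{thm:main}]
We must show that the least value of $\gamma$ lies in $(2c-12/\ell,2c]$. Type $\mathsf F$ has $\gamma\le\ell A\le2c$. For type $\mathsf I$ take $e=(\infty,\infty)$. Then $\ell A=1$, and the branch cycles over $0$ and $\infty$ have orders at most $t\ell$, so $\ell C\ge2/t$ and $\gamma\le1-2/t$. Thus Proposition~\ref{prop:real} gives the upper bound.

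In every row $2c\le1-2/t$. For the lower bound we may therefore assume $\gamma\le1-2/t$, and take $e$ from Proposition~\ref{prop:almost}.

We first bound $B$. Let $e_P<\infty$ and $e_P\nmid j$, and put $M=N\psi_P(j)$. By \eqref{eq:short} and \eqref{eq:GB}, $M\le6(\delta+\beta)<36$. Apply \eqref{eq:phi} to $x_P^j$. If $s=0$ then $\phi\le\ell^{-2}$. If $0<s<t$ then $\phi\le M/\ell^2$. If $s=t$ then $\phi\le(M/3\ell)^3\le M/\ell^2$. So \eqref{eq:chi} gives $\ell^2B\le\beta+2.04\le\delta+4.04$.

If all $e_P$ are finite, then \eqref{eq:RH} and Lemma~\ref{lem:A} give $\gamma\ge\delta-(6\delta^2+\delta+4.04)/\ell$. The right side increases with $\delta$ on $[0,2]$, so
\begin{equation}\label{eq:finite}
\gamma>\min\{\delta,1\}-12/\ell.
\end{equation}
By Proposition~\ref{prop:F}, this is at least $2c-12/\ell$.

Otherwise the finite values of $e$ are at most $2$, and $\delta=1$ by Lemma~\ref{lem:defect}. Hence $\gamma\ge1-7.04/\ell-\ell C$. If $m=(\infty,\infty)$, then \eqref{eq:GB} gives $g_W=0$ and $\nu=3$. The entries over the two points with $m_Q=\infty$ are $[\ell]$ and $[a,\ell-a]$, with $(a,\ell)=1$ by Lemma~\ref{lem:dec}(a). If $m=(2,2,\infty)$, then $\beta$ is an integer and $2g_W+\beta\ge1$ by Lemma~\ref{lem:dec}(a), so $\nu\le2$. If $\nu=2$, then $g_W=0$, $\beta=1$, and the two entries are coprime by Lemma~\ref{lem:dec}(b). In all cases, a point with $m_Q=\infty$ satisfies
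\[
\av{\fix(y_Q^j)^2}=\sum_{r,r'}(r,r')\le\ell+2.
\]

Let $e_P=\infty$. If $e=m$, then $x_P$ is a $t$-cycle on $I$. Its powers outside $S_\Delta^I$ have $\phi\le\ell^{-2}$, so
\[
\av{\phi_P}\le\frac{\ell+2}{t\ell^2}+\frac{t-1}{t\ell^2}.
\]
For the entry $[\ell]$, the numerator $\ell+2$ may be replaced by $\ell$. If $e\ne m$, then $e=(2,2,\infty)$, $m=(\infty,\infty)$, and $x_P$ has two cycles of length $t/2$ on $I$. Its powers outside $S_\Delta^I$ again have $\phi\le\ell^{-2}$. For the others we use one coordinate from each cycle, and $(\ell,a)+(\ell,\ell-a)=2$ gives $\av{\phi_P}\le2/\ell^2$. Altogether
\begin{equation}\label{eq:cusp}
\gamma>\begin{cases}1-2/t-10/\ell&\text{if }e=(\infty,\infty),\\1-1/t-10/\ell&\text{if }e=(2,2,\infty),\end{cases}
\end{equation}
which completes the proof.
\end{proof}

\begin{prop}\label{prop:exact}
Fix $t\ge3$ and let $\ell$ be sufficiently large. A covering of type $(\ell,t)$ and minimal genus has ramification type $\mathsf I(\ell,t)$ if $(\ell,t)$ is in row 4, or if $t=6$ and $\ell\equiv1\pmod3$. Otherwise it has type $\mathsf F(\ell,t)$.
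\end{prop}
\begin{proof}
Such a covering has $\gamma\le2c$. As $6\delta\in\Z$, inequalities \eqref{eq:finite} and \eqref{eq:cusp} leave two possibilities. Either $\delta=2c$ and the type is $\mathsf F$, or $e=(\infty,\infty)$ and $2c=1-2/t$. The latter equality holds only in row 4 and for $t=3,6$. In particular $t\ne4$.

Consider the second possibility. Then $h$ has entries $[\ell]$ and $[a,\ell-a]$ as above, with $a\le\ell/2$, and one further simple branch point. So $\ell A=1$ and $B=0$. The powers outside $S_\Delta^I$ contribute $O(\ell^{-3})$ to $C$, by \eqref{eq:phi} if $t\ge5$ and by \eqref{eq:fix} if $t=3$. With $u=a/\ell$ and $v=1-u$, we obtain
\[
\gamma=1-\frac{1+\Psi}t+O(\ell^{-2}),\qquad
\Psi=\ell\av{(u\one_a+v\one_{\ell-a})^t}=u^{t-1}+v^{t-1}+\frac{1-u^t-v^t}{\ell uv}.
\]
For $a=1$ we have $\Psi=1+1/\ell+O(\ell^{-2})$. Every nonconstant cyclic binary word contains $01$, so $1-u^t-v^t\le tuv$. For $a\ge2$ this gives $\Psi\le1-(t-2)/\ell+O(\ell^{-2})$. Minimality thus forces $a=1$, which is type $\mathsf I$, with $\gamma=1-2/t-1/(t\ell)+O(\ell^{-2})$.

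It remains to compare the two types for $t=3,6$. In type $\mathsf F(\ell,3)$, the branch cycle over $P_3$ has order $3$ and fixes $\ell$ points of $\Omega$. So $\gamma\le1/3-2/(3\ell)$, which is less than for $\mathsf I$. In type $\mathsf F(\ell,6)$, the bound $M<36$ and \eqref{eq:phi} give $B=O(\ell^{-3})$. So $\gamma=2/3-2\eps/(3\ell)+O(\ell^{-2})$, which is less than for $\mathsf I$ if $\eps=1$ and greater if $\eps=0$.
\end{proof}

\section{Theorem \ref{thm:two}: the case $t=2$}\label{sec:two}
We prove the lower bound here, and its sharpness in \S\ref{sec:sharp}. We may assume $\gamma\le1/2$ and take $e$ from Proposition~\ref{prop:almost}, so that $\delta+\beta\le10$. It suffices to prove that $g_X\le1$ or
\begin{equation}\label{eq:goal}
2g_X-2>\ell/2-8.
\end{equation}

\subsection{A formula for the genus}
For $m_Q<\infty$ put $u_Q(j)=\fix(y_Q^j)-\ell\one_{m_Q}(j)$, and let $\delta_Q,\beta_Q$ be the contributions of $Q$ to $\delta,\beta$. On multiples of $m_Q$ we have $-2m_Q\delta_Q\le u_Q\le0$ and $u_Q\ne-1$. Elsewhere $0\le u_Q\le M_Q$, where $M_Q$ is the sum of the entries not divisible by $m_Q$. These two parts contribute $-\delta_Q$ and $\beta_Q$ to $\av{u_Q}$. Substituting \eqref{eq:fix} into \eqref{eq:RH} gives
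\begin{equation}\label{eq:two}
2g_X-2=(\delta-\rho)\ell-T-nC.
\end{equation}
Here $\rho$ is the sum of $1/(2m_Q)$ over the ramification points $Q$ of $p$ with $m_Q$ odd, and $T=\sum_{e_P<\infty}T_P$, where
\[
T_P=\begin{cases}\av{u_Qu_{Q'}}&\text{if }p^{-1}(P)=\{Q,Q'\},\ Q\ne Q',\\
\frac12\av{u_Q^2}+\av{(1-\one_2)u_Q}&\text{if }p^{-1}(P)=\{Q\}.\end{cases}
\]
The properties of $u_Q$ show that $T_P\ge0$ and $\av{u_Q^2}\le2m_Q\delta_Q^2+M_Q\beta_Q$. So if $k$ and $M$ are the maxima of the finite $m_Q$ and of the $M_Q$, then
\begin{equation}\label{eq:T}
0\le T\le k\delta^2+M\beta/2+\beta,\qquad M\le k(\delta+\beta).
\end{equation}
For $m_Q=m_{Q'}=d$, expanding $u_Q=\sum_rr(\one_r-\one_d)$ gives the exact formula
\begin{equation}\label{eq:pair}
\av{u_Qu_{Q'}}=\sum_{r,s}\Bigl(d\,\delta_r\delta_s+(r,s)-\frac{(r,d)(s,d)}d\Bigr),
\end{equation}
where $r$ and $s$ run over the entries over $Q$ and $Q'$. Here $Q=Q'$ is allowed.

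Let $o_Q$ be the number of odd entries over $Q$. A point with $e_P=\infty$ contributes to $nC$ the sum $S'=\sum_{r,s}(r,s)$ if it has two preimages. If it has one preimage $Q$, it contributes $\ell/2+S_Q+o_Q/2$, where $S_Q=\sum_{i<j}(r_i,r_j)$ and the $r_i$ are the entries over $Q$.

\begin{lem}\label{lem:gcd}
Let $\ell\ge100$, and let $[r_1,\dots,r_v]$ be a partition of $\ell$.
\begin{enumerate}
\item The sum $S=\sum_{i<j}(r_i,r_j)$ is at most $(v-1)\ell/2$, and at most $(v-1)\ell/2-\ell/6$ if the parts are not all equal. If $v=3$ and the parts have no common factor, then $S<\ell/2+2$.
\item Let $[s_1,\dots,s_{v'}]$ be another partition of $\ell$. Then $S'=\sum(r_i,s_j)\le v\ell$. Suppose the $v+v'$ parts have no common factor. If $v=1$ and $v'=3$, or if $v=v'=2$ and the partitions differ, then $S'<\ell/2+4$. If $2\le v\le v'=3$, then $S'\le(v-\frac23)\ell+2$.
\end{enumerate}
\end{lem}
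\begin{proof}
(1) We have $(r,s)\le(r+s)/2$, and $(r,s)\le(r+s)/3$ if $r\ne s$. This gives the first two bounds. In the last case, the three terms $d_1\ge d_2\ge d_3$ of $S$ are pairwise coprime. So $d_1d_2$ and $d_1d_3$ divide two different parts, and $d_1(d_2+d_3)<\ell$. Either $S=3$, or $d_1\ge2$ and $S\le d_1(d_2+d_3)/2+2$.

(2) The first bound follows from $(r_i,s_j)\le s_j$. A prime dividing all parts but one divides all of them. So in the next two cases, the terms $d_1\ge d_2\ge\cdots$ of $S'$ are pairwise coprime. The product of two terms divides a part or a nonzero difference $r_i-s_j$, so $d_1d_2\le\ell$. Also $d_1\le\ell/2$, with strict inequality if $v=2$. If $d_2\le2$, the bound follows. Otherwise $3\le d_2\le\sqrt\ell$, and $S'\le\ell/d_2+3d_2<\ell/2$.

In the last case let $d=\gcd(r_i)$. The $(d,s_j)$ are pairwise coprime, so their sum is at most $d+2$. If $d=\ell/2$, then $S'\le\ell+4$. Otherwise $d\le\ell/3$. Divisors $a,b$ of $s$ satisfy $a+b\le s+(a,b)$, so $\sum_i(r_i,s)\le(v-1)s+(d,s)$ by induction. Hence $S'\le(v-1)\ell+d+2$.
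\end{proof}

\subsection{Finite signatures}
The involution of $Y$ over $\mP^1$ preserves $m$. So the possibilities are as follows.
\[
\begin{array}{|l|c|c|c|c|c|}\hline
m&\text{trivial}&(2,2,2,2)&(2,2,2,2)&(2,4,4)&(3,3,3)\\
m_Q\text{ at ramification points}&1,1,1,1&1,1&2,2&1,2&1,3\\
\rho&2&1&0&1/2&2/3\\\hline
\end{array}
\]
Here $C=0$ and $\beta=\delta+2-2g_W$, so Proposition~\ref{prop:almost} gives $\delta\le5$. If $\delta\le\rho$, then $g_X\le1$. If $\rho+1\le\delta\le5$, then \eqref{eq:T} gives
\[
T\le k(2\delta^2+3\delta+2)+\delta+2\le100(\delta-\rho-\tfrac12),
\]
where by convexity the second inequality need only be checked at the two endpoints in each column. This implies \eqref{eq:goal}. By Lemma~\ref{lem:defect}, two cases remain.

\textbf{Case $m=(3,3,3)$, $\delta=4/3$.} As $\beta\le10/3$, at most five entries over the three points are prime to $3$. Each equals $3\delta_r+1$, so $M\le9$. Then $T<24$ by \eqref{eq:T}, and $2g_X-2>2\ell/3-24>\ell/2-8$.

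\textbf{Case $m=(2,4,4)$, $\delta=1$.} We need $T<8$. The defect comes either from a single entry, or from two entries $3$ over the points $Q,Q'$ with $m=4$. Points with $m=1$ therefore contribute $0$ to $T$. Let $o=o_{Q_2}$, $a=o_Q$ and $a'=o_{Q'}$, and let $b,b'$ count the entries congruent to $2$ modulo $4$ over $Q,Q'$. By \eqref{eq:pair}, $T=T_0+T_1$ with
\[
T_0=\tfrac14o^2+\tfrac12o+\tfrac34aa'+\tfrac12(ab'+a'b)+bb'.
\]
Here $T_1=2$ if the defect lies over $Q_2$, $T_1=3$ if both $Q$ and $Q'$ have an entry $3$, and $T_1=0$ otherwise. The number $a+a'$ is even, and
\[
2(o+b+b')+3(a+a')=4\beta=12-8g_W.
\]
If $a+a'=0$, then $g_W=1$ by Lemma~\ref{lem:dec}(a), and $T_0\le2$. If $a+a'=4$, then $T_0\le3$. If $a+a'=2$, then $o+b+b'=3$. For $a=a'=1$ this gives $T_0=9/4+o^2/4+bb'\le9/2$. For $a=2$, $a'=0$ it gives $T_0\le(o^2+2o+(4-o)^2)/4\le4$. So $T\le15/2$.

\subsection{Infinite signatures}
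There are three cases.

\textbf{Case $e=m=(\infty,\infty)$.} Every point with finite $e_P$ has two preimages, and $T_P\le2\delta_Q\delta_{Q'}$. So $T\le\delta^2/2$. Let $S$ and $o\le\nu$ be the sums of $S_Q$ and $o_Q$ over the two points with $m_Q=\infty$. Then
\[
2g_X-2=(\delta-1)\ell-T-S-o/2,\qquad\nu=\delta+2-2g_W.
\]
If $\delta=1$, then $g_X\le1$. If $3\le\delta\le10$, Lemma~\ref{lem:gcd}(1) gives $S\le\delta\ell/2$, so
\[
2g_X-2\ge(\delta/2-1)\ell-(\delta^2+\delta+2)/2\ge\ell/2-7.
\]
Let $\delta=2$. If $g_W=1$, then $S=0$. If $g_W=0$, the four entries have no common factor. Either Lemma~\ref{lem:gcd}(1) applies with $v=3$, or $S$ is a sum of two coprime proper divisors of $\ell$. In all cases $S\le\ell/2+2$, and $2g_X-2\ge\ell/2-6$.

\textbf{Case $e=(2,2,\infty)$, $m=(\infty,\infty)$.} Let $v\le v'$ be the numbers of entries over the two points with $m_Q=\infty$. Here $\rho=1$ and $T\le\delta^2$, and
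\[
2g_X-2=(\delta-1)\ell-T-S',\qquad\delta=2g_W-2+v+v'.
\]
Put $w=2g_W+v'$. Then $2g_X-2\ge(w-3)\ell-\delta^2$ and $\delta\le\min\{2w-2,10\}$, which gives \eqref{eq:goal} for $w\ge4$.

Let $w\le3$. If $\delta=1$, then $g_X\le1$. The same holds if $\delta=2$ and the two partitions coincide, since then $S'\ge\ell$. This covers $g_W=1$. In the remaining cases $g_W=0$, so the entries have no common factor, and Lemma~\ref{lem:gcd}(2) applies. If $\delta=2$, it gives $2g_X-2>\ell-4-(\ell/2+4)$. Otherwise $2\le v\le v'=3$ and $\delta=v+1$, and it gives $2g_X-2\ge2\ell/3-18$. Both bounds imply \eqref{eq:goal}.

\textbf{Case $e=m=(2,2,\infty)$.} Here $\rho=1/2$, the point $Q_\infty$ is a ramification point of $p$, and the points $Q,Q'$ with $m=2$ have the same image. With $S=S_{Q_\infty}$ and $o=o_{Q_\infty}\le\nu$, we have
\begin{equation}\label{eq:dih}
2g_X-2=(\delta-1)\ell-T-S-o/2.
\end{equation}
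If $\delta=1$ then $g_X\le1$, so let $\delta\ge2$. Over $Q$ and $Q'$ we have $\delta_r=\lfloor(r-1)/2\rfloor$, so $(r,s)-\gcd(r,s,2)\le2\delta_r\delta_s$. Thus \eqref{eq:pair} gives $\av{u_Qu_{Q'}}\le4\delta_Q\delta_{Q'}+o_Qo_{Q'}/2$. As $\beta=(o_Q+o_{Q'})/2$, we get $T\le\delta^2+\beta^2/2\le100$.

As in Section~\ref{sec:three}, $2g_W+\beta\ge1$. So $\nu\le\delta+1$, and in case of equality $g_W=0$, $\beta=1$, and the entries over $Q_\infty$ have no common factor. Put $w=2\delta-\nu-1\ge\delta-2$. Lemma~\ref{lem:gcd}(1) gives $2g_X-2\ge w\ell/2-T-\nu/2$. If $w\ge3$, this implies \eqref{eq:goal}, since $\nu\le11$. If $w=2$, then $\delta\le4$, $\beta\le3$ and $\nu\le5$, and again \eqref{eq:goal} follows. There remain three possibilities, in which the same lemma gives
\begin{align*}
\delta=2,\ \nu=2:&\quad2g_X-2\ge\ell-6-\ell/2-1,\\
\delta=2,\ \nu=3:&\quad2g_X-2>\ell-9/2-(\ell/2+2)-3/2,\\
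\delta=3,\ \nu=4:&\quad2g_X-2\ge2\ell-19/2-4\ell/3-2.
\end{align*}
Each of these implies \eqref{eq:goal}.\qed

\section{Theorem \ref{thm:fixed}: the case of fixed $\ell$}\label{sec:fixed}
In every row $c^*\ge(\ell-1)/(6\ell)$, which is at least $\ell/84$ for $5\le\ell\le12$. So Proposition~\ref{prop:real} gives the upper bound for all $\ell\ge5$.

Suppose the lower bound fails. Then there are $\eps_0>0$ and a sequence of coverings with $t\to\infty$ and
\[
\gamma/\ell\le\min\{2c^*/\ell,1/42\}-\eps_0.
\]
Each nontrivial branch cycle has index at least $n/\ell$, so there are fewer than $3\ell$ branch points. Pass to a subsequence in which their number is constant, and label them. By a diagonal argument we may assume that, for each $P$ and $j$, the number of points of $\Lambda$ moved by $x_P^j$ is bounded or tends to infinity. The $j$ for which it is bounded form a subgroup of $\Z$. Let $e_P$ be its index, possibly infinite.

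By \eqref{eq:phi} and $\ell^{-1/2}\le q$, an element moving $d$ points of $\Lambda$ has $\phi\le q^{d/\ell}$. So $\phi_P(j)\to0$ for every $j$ outside the subgroup. For any $J$, the number of cycles of $x_P$ on $\Omega$ whose length is outside the subgroup is therefore at most $n/J+o(n)$. Hence $B+C\to0$. Since $\delta$ is bounded and $N\to\infty$, the second formula in \eqref{eq:RH} gives $\kappa\ge0$. The first then gives $\kappa=0$ and, for large $t$,
\[
A<1/42,\qquad\ell A<2c^*.
\]
So $e$ is admissible. As $\delta\ge1/3$, Lemma~\ref{lem:A} gives $A\ge(\ell-1)/(3\ell^2)$, whence $\ell\ge13$.

In rows 1, 2, 3, Proposition~\ref{prop:F} gives $\delta>2c$. So $6\delta\ge d$ with $d=3,4,6$, respectively, and
\[
\ell A\ge\frac\ell{12}(1-q^d)\ge\frac d6\Bigl(1-\frac{d-1}\ell\Bigr).
\]
The right side is at least $2c\ge2c^*$, unless $d=6$ and $\ell\in\{13,14\}$. In that case $A\ge(1-q^6)/12>1/42$. Both conclusions are contradictions.

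In row 4 we have $\delta\ge1$, and we claim that all finite $e_P$ are at most $k_t$. If $3\mid e_P$, then no $m_Q$ is divisible by $3$, since $t,t/2\notin\cE$. So $3\mid k_Q$ for all $Q$ over $P$, and $3\mid t$. If $e_P=4$, then either $m=(2,4,4)$ and $t\in\cG$, or all $k_Q$ over $P$ are even and so is $t$. This proves the claim. Now Lemma~\ref{lem:A} gives $\ell A\ge2c^*$, a contradiction.\qed

\section{Realizing the extremal ramification types}\label{sec:real}
\subsection{Composing coverings}
Suppose we are given $p:Y\to\mP^1$ of degree $t$, and $h:W\to Y$ of degree $\ell\ge5$ with $\Mon(h)\supseteq A_\ell$. Put $G=\Mon(p\circ h)\le S_\ell\wr S_t$. If $G\supseteq A_\ell^t$, its product action is primitive \cite[Lemma 2.11]{NZ2} and defines a covering of type $(\ell,t)$. Let $G_1$ be the stabilizer in $G$ of $1\in I$.

\begin{lem}\label{lem:desc}
Suppose $\Mon(h)$ is not a quotient of a point stabilizer of $\Mon(p)$, and $G\not\supseteq A_\ell^t$. Then the homomorphism $G_1\to\Mon(h)\to\Aut(A_\ell)$ extends to a subgroup of $G$ properly containing $G_1$.
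\end{lem}
\begin{proof}
The hypothesis gives $K=G\cap S_\ell^t\ne1$. Each projection of $K$ is a nontrivial normal subgroup of $\Mon(h)$, so $[K,K]$ is a subdirect product in $A_\ell^t$. By Scott's lemma \cite[p.~328]{Sc}, it is a product of full diagonal subgroups over the parts of a $G$-invariant partition of $I$. The parts are not singletons. The stabilizer of the part containing $1$ acts by conjugation on the corresponding diagonal, which we identify with $A_\ell$ by the first projection. This is the required extension.
\end{proof}

Suppose now that $\ell\ge7$ and that $p$ is a covering of Euclidean orbifolds, so that $\Mon(p)$ is solvable. If $G\not\supseteq A_\ell^t$, the lemma shows that $h$ \emph{descends}. That is, $p$ factors through an orbifold covering $Y\to Y'$ of degree $b\ge2$, and $h$ is the pullback of a covering $h'$ of $Y'$ with $\Mon(h')\supseteq A_\ell$. Summing $\ind(y_Q^{m_Q})/m_Q$ over the fibers of $Y\to Y'$ gives
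\begin{equation}\label{eq:desc}
\delta(h)=b\,\delta(h').
\end{equation}
We also use Jordan's theorem: a primitive group of degree $\ell\ge9$ containing a transposition or a double transposition contains $A_\ell$ \cite[Theorem 3.3A and Example 3.3.1]{DM}.

\begin{lem}\label{lem:exist}
For $\ell\ge13$, each type in Table~\ref{tab:h} is realized by a covering with monodromy group containing $A_\ell$.
\end{lem}
\begin{proof}
By \cite[Proposition 10.1]{NZ2}, types F3.1--F3.3 of that paper are realized for $\ell\ge9$ by coverings of type $(\ell,2)$ with $G\supseteq A_\ell^2$. The associated coverings $h$ realize our three types with $m=(2,4,4)$. The types with $m=(3,3,3)$ are the pullbacks of those with $m=(2,3,6)$ along the double covering branched at $Q_2$ and $Q_6$.

For $m=(2,3,6)$, take $u\ge2$ and start from the permutations
\[
x=\prod_{i\le u}(b_i,b_i')(c_i,c_i')\prod_{i<u}(a_i',a_{i+1}),\qquad y=\prod_{i\le u}(a_i,b_i,c_i)(a_i',b_i',c_i')
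\]
of $6u$ points. The product $xy$ consists of $6$-cycles and the two cycles $(a_1,b_1,c_1')$ and $(a_u',b_u',c_u)$. At the first end, either do nothing, or adjoin $(d,d',d'')$ to $y$ and $(a_1,d)$ to $x$. The latter turns the first $3$-cycle of $xy$ into a $6$-cycle. At the other end, do one of the following:
\begin{itemize}
\item delete $a_u'$ from its cycle in $y$;
\item adjoin a fixed point $w$ to $y$, and $(a_u',w)$ to $x$;
\item adjoin $(w,w')(w'')$ to $y$, and $(a_u',w)(w',w'')$ to $x$.
\end{itemize}
The second $3$-cycle becomes a cycle of length $2$, $4$ or $6$. This gives transitive realizations of the six types in all degrees $\ell\ge13$.

Consider a system of blocks of size greater than $1$. A cycle of $y$ on the blocks of length not dividing $3$ would lift to the unique $2$-cycle of $y$, so its length would properly divide $2$. This is impossible. In the same way $(xy)^6$ is trivial on the blocks. So the group $\Gamma=R\rtimes R^\times$, $R=\Z[\zeta]$, acts on the blocks. The commutator $xyxy^{-1}$ normally generates $R=[\Gamma,\Gamma]$, so it is a translation by a unit. It fixes $b_1$, and $x$ and $y^2$ have fixed points too. A block stabilizer thus contains a unit translation and rotations of orders $2$ and $3$, so it equals $\Gamma$. Hence $\langle x,y\rangle$ is primitive, and Jordan's theorem applies to $y^3$ or $(xy)^6$.
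\end{proof}

\subsection{Proof of Proposition \ref{prop:real}}
(1) Take $h$ from Lemma~\ref{lem:exist}. In rows 1 and 2, let $p$ correspond to $\alpha R\rtimes R^\times\le R\rtimes R^\times$, where $|\alpha|^2=t$. As $\delta(h)\le1/2$, equation \eqref{eq:desc} and Lemma~\ref{lem:defect} show that $h$ does not descend.

In row 3, take $e=(2,3,6)$ and $|\alpha|^2=t/2$. Let $\Gamma_1$ be generated by $\alpha R$ and the rotation $z\mapsto\zeta z+1$ about $1/\lambda$, and place $Q_0$ at the image of $1/\lambda$. Then $p(Q_0)=P_3$, so $k_{Q_0}=1$. If $h$ descended, then $b=2$. The involution of $Y$ over $Y'$ would preserve the ramification of $h$, hence fix $Q_0$, contradicting $k_{Q_0}=1$.

(2) The monodromy group of $z^{\ell-1}(z-1)$ is doubly transitive and contains a transposition, so it is $S_\ell$. For $m=(\infty,\infty)$ its defect is $1$. As $\delta(h')$ would be a positive integer, $h$ does not descend.

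(3) Put $k=k_t$, and let $e$ be $(2,2,2,2)$, $(2,4,4)$ or $(2,3,6)$ according as $k=2,4,6$. If $k\mid2t$, let $\Gamma_1$ be generated by $z\mapsto-z$ and a sublattice of index $2t/k$ in the translation lattice. Then $m=(2,2,2,2)$. On $\Z/\ell\Z$ let $y_1(i)=1-i$, $y_2(i)=-i$ and $\sigma=(0,1)$. Let $h$ have branch cycles $y_1\sigma,\sigma,y_1,y_2,y_2$. These are involutions which generate $S_\ell$.

If $k\nmid2t$, then $k=4$, $t\in\cG$ and $\ell\equiv2\pmod4$. Choose $p$ with $m=(2,4,4)$. Take branch cycles $y_1,y_2,y_3$ of degree $\ell-1$ from Lemma~\ref{lem:exist}, with the $3$-cycle in $y_2$. Let $\sigma$ transpose a point of this cycle with a new point. Let $h$ have branch cycles $y_1,y_2\sigma,\sigma,y_3$. They generate $S_\ell$, and $(y_2\sigma)^4=1$.

In both cases, place $\sigma$ over a point $Q$ with $m_Q=1$ and $k_Q=k$, and the other branch cycles over the points with $m_Q>1$. Such a $Q$ exists: in row 4 we have $t\ge5$, whereas the points with $m_Q>1$ account for degree at most $2k$ over all points with $e_P=k$. This settles $k=2$, and also $k=4$, where there are two such points. If $k=6$ then $t\ge15$, since $3,9,12\in\cE$ and $6/2\in\cE$.

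We have $\delta(h)=1$. If $h$ descended, Lemma~\ref{lem:defect} would give either $b=3$ and $t/3\in\cE$, or $b=2$, $t/2\in\cG$ and $\ell\not\equiv2\pmod4$. Then $(\ell,t)$ would be in row 1 or 2. So $h$ does not descend. The only nontrivial $z_P$ is a transposition on each of $k$ copies of $\Delta$. Hence $\ell A=\frac\ell{2k}(1-q^k)=2c^*$.

(4) Let $\Gamma$ be the $(2,3,7)$ triangle group. For each $t$, choose classes of even permutations in $S_t$ of orders $2,3,7$ with at most six fixed points. By Liebeck and Shalev \cite[Theorem 1.9]{LS}, a random homomorphism $\Gamma\to S_t$ sending the generators into these classes has image $A_t$ with probability tending to $1$. So for large $t$ we obtain $p$ with $\Mon(p)=A_t$ and $g_Y=t/84+O(1)$.

The number of epimorphisms $\pi_1(Y)\to A_\ell$ tends to infinity with $t$, whereas the number of homomorphisms $\Gamma\to\Aut(A_\ell)$ is fixed. So there is an unramified $h$ with group $A_\ell$ for which $\Gamma_1\to\pi_1(Y)\to\Aut(A_\ell)$ does not extend to $\Gamma$. The group $G$ is a quotient of $\Gamma$, and $G_1$ is maximal in it. By Lemma~\ref{lem:desc}, $G\supseteq A_\ell^t$. Finally, \eqref{eq:RH} with $e=(2,3,7)$ and $A=0$ gives $\gamma/\ell\le1/42$.\qed

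\subsection{Sharpness in Theorem \ref{thm:two}}\label{sec:sharp}
We construct a bipartite plane graph with $\ell$ edges. Start from a circuit of length $\ell-5$ if $\ell$ is odd and $\ell-8$ if $\ell$ is even. Choose on it a black vertex $b$ and a white vertex $w$. At $w$, attach a path of length $1$ inside the circuit and a path of length $2$ outside. At $b$, attach a circuit of length $2$ inside if $\ell$ is odd, and paths of lengths $3$ inside and $2$ outside if $\ell$ is even.

Let $y$ and $y'$ rotate the edges about the black and white vertices, and put $k=\lfloor\ell/2\rfloor$. For odd $\ell$, both have cycle type $[1,4,2,\dots,2]$, and $yy'$ has type $[k,k,1]$. For even $\ell$, both have type $[1,1,4,2,\dots,2]$, and $yy'$ has type $[k,k]$.

Consider a system of blocks of size greater than $1$ for $\langle y,y'\rangle$. Only four edges lie in cycles of $y'$ of length greater than $2$, so $y'^2$ is trivial on the blocks. Hence the first edges of the two paths at $w$ lie in one block. The edge of the short path is fixed by $y$, so this block is stable under $y$ and contains the last edge of the long path. That edge is fixed by $y'$, so the block contains all edges. Thus $\langle y,y'\rangle$ is primitive, and it contains $A_\ell$ by Jordan's theorem.

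Let $s$ be the swap in $S_\ell\wr S_2$, and take as branch cycles $(y,y')$, $s$ and the inverse of their product. If the group they generate did not contain $A_\ell^2$, Lemma~\ref{lem:desc} would give a permutation conjugating $y$ to $y'$ and $y'$ to $y$. This would be an automorphism of the graph interchanging $b$ and $w$. There is none, as different graphs are attached at these vertices.

We thus obtain a covering of type $(\ell,2)$ with $e=m=(2,2,\infty)$ and $\delta=2$. Let $r\in\{0,1\}$ be the residue of $k$ modulo $2$. For odd $\ell$ we have $T=9/2$, $S=k+2$ and $o=1+2r$ in \eqref{eq:dih}. For even $\ell$ we have $T=6$, $S=k$ and $o=2r$. In both cases $2g_X-2=k-6-r$, that is, $g_X=\lfloor\ell/4\rfloor-2$.\qed

\end{document}
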